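# Entropy-optimal random sampling *via* rapidly mixing Markov chains

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that every self-reducible combinatorial class equipped with rapidly mixing Markov chains has a polynomial-time almost uniform sampler that uses at most $\log_2N+2+\varepsilon$ random bits on average. Here $N$ is the unknown number of objects and $\varepsilon$ is the error in total variation. The Knuth–Yao bound is thus attained, with no complexity assumption, for classes whose counting problem is #P-hard, such as matroid bases, matchings and linear extensions. We also obtain deterministic approximate ranking and unranking algorithms, and an approximate counter that uses at most $\log_2N$ random bits. For matroids given by an oracle, we prove that the error $\varepsilon$ cannot be removed.

## 1 Introduction

A random sampler consumes randomness as well as time. We measure randomness by the number of fair bits read, and take all logarithms in base 2. Drawing one of $N$ objects uniformly costs at least $\log N$ bits on average. Knuth and Yao [18] showed that $\log N+2$ bits suffice, but their method requires knowing $N$ and converting an integer into an object. The problem is to find the classes for which their bound can be approached efficiently.

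Bacher, Bodini and Jacquot [3] came within $O(\log^2n)$ bits of the entropy for binary trees, in linear time, and proposed the search for optimal generators for other classes. Bodini and Durand [4] have since treated context-free trees. If polynomial time is allowed, the recursive method [10] gives an unranking algorithm, and hence the Knuth–Yao bound, whenever the objects with a given prefix can be counted. All these methods rest on exact enumeration.

When counting is #P-hard, the main tool is a rapidly mixing Markov chain [15, 16]. Running it costs polynomially many bits, usually far more than $\log N$. Several ways of reducing this cost are known:

- For objects written on $n$ bits, the generator of Nisan and Zuckerman [20] needs $O(n)$ bits.
- Derandomized squaring [22] needs $O(\log N+\log n)$ bits when $N$ is known. Amplification to almost Ramanujan graphs [14] addresses the leading constant.
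- Dubrov and Ishai [7] treat general samplers under complexity assumptions.

The closest result to ours is due to Trevisan, Vadhan and Zuckerman [23]. They compress self-reducible classes that have an approximate counter to $\log N+O(1)$ bits, but the encoder and decoder must share random bits, which are not counted.

We reach the Knuth–Yao bound with every bit counted. Mixing classes are defined in Section 2.1.

**Theorem 1.** *Let $\Omega\subseteq\{0,1\}^n$ belong to a mixing class, let $N=|\Omega|$, and let $0<\varepsilon\le1/2$. The following algorithms exist. None of them is given $N$, and each runs in time polynomial in $n/\varepsilon$ (expected time in (ii)).*

1. *(i) Deterministic algorithms for a partial injection $\mathrm{Rank}:\Omega\to\mathbb N$ and for its inverse, such that $\mathrm{Rank}(x)$ is defined and less than $N$ for all but $\varepsilon N$ elements $x$.*
2. *(ii) A sampler whose output is within $\varepsilon$ of uniform in total variation, and which reads at most $\log N+2+\varepsilon$ random bits on average.*
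3. *(iii) A counter which, with probability at least $1-\varepsilon$, reads at most $\log N$ random bits and returns $N$ within a factor $1\pm\varepsilon$.*

A distribution within $\varepsilon$ of uniform has entropy at least $(1-\varepsilon)\log N-h(\varepsilon)$, where $h$ is the binary entropy. For $\varepsilon=o(1/n)$, part (ii) is therefore within $2+o(1)$ bits of every sampler, however slow. With $\varepsilon=1/n$, part (i) gives deterministic lossless compression to $\log N+O(1)$ bits on average: write a flag, followed by the rank if it is defined and by $x$ otherwise.

The idea is to run the recursive method with estimates in place of exact counts, and to seed the estimates with the digits of the index being unranked. This requires an estimator whose seed is shorter than the index, so we first build a pseudorandom walk that wastes almost no entropy.

Section 2 constructs the walk and proves (i). Section 3 proves (ii) and (iii) and gives applications. Section 4 contains the lower bounds.

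## 2 Approximate ranking of mixing classes

### 2.1 Mixing classes

An instance specifies a nonempty set $\Omega\subseteq\{0,1\}^n$. After padding, we assume that the instance has size at most $n$. For a word $w$, let $\Omega_w$ be the set of elements with prefix $w$, and put $N_w=|\Omega_w|$.

The *relaxation time* $\tau(\Gamma)$ of a graph is the inverse of the second smallest eigenvalue of its Laplacian, or $1$ if there is a single vertex. If a symmetric Markov chain moves along the edges of $\Gamma$ and has spectral gap $\gamma$, comparison of Dirichlet forms gives $\tau(\Gamma)\le1/\gamma$.

Attach to each nonempty $\Omega_w$ a graph $\Gamma_w$ with vertex set $V_w$, where $\Omega_w\subseteq V_w\subseteq\{0,1\}^n$. Call $w$ *$p$-regular* if $\tau(\Gamma_w)\le p$ and $|V_w|\le pN_w$. The class is *mixing* if the following conditions hold.

- **(M1)** In deterministic polynomial time, one can decide whether $\Omega_w$ is empty and list the neighbours of a given vertex of $\Gamma_w$.
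- **(M2)** There is an integer $c\ge1$ such that, for every $0<\delta\le1/2$, at most $\delta N$ elements of $\Omega$ have a prefix that is not $\lceil n/\delta\rceil^c$-regular.

We enlarge $c$ so that all degrees are at most $(2n)^c$. In most examples $V_w=\Omega_w$, and (M2) holds because all the relaxation times are polynomial in $n$.

By (M1), we can test membership in $\Omega$. We can also list the first $K$ elements of $\Omega_w$ in lexicographic order, in time $Kn^{O(1)}$.

We use two published tools.

**Derandomized powers** (Rozenman and Vadhan [22]). *Let $\lambda\le1/2$, and let $\Gamma$ have degrees and relaxation time at most $1/\lambda$. There is an undirected $D$-regular multigraph on the same vertices whose transition matrix has norm at most $\lambda$ on vectors of sum zero. The degree $D=\lambda^{-O(1)}$ is a power of two. A neighbour is computed in time $(n/\lambda)^{O(1)}$, using neighbour queries to $\Gamma$.*

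This form follows by iterating their derandomized square. With an auxiliary expander of norm $\mu$, that operation changes the norm $\sigma$ to at most $1-(1-\sigma^2)(1-\mu)$. It multiplies the degree by $\mu^{-O(1)}$ and doubles the number of queries. First add loops to make $\Gamma$ regular and lazy. Then $O(\log(1/\lambda))$ squarings with constant $\mu$ give $\sigma\le1/4$, and further squarings with $\mu=\sigma^2$ give $\sigma\le\lambda$. The time bound holds even if the hypothesis on the relaxation time fails.

**Extractors** (Guruswami, Umans and Vadhan [13]). *For $2m\le\ell$ and $0<\zeta<1/2$, there is a polynomial-time map*
$$\mathrm{Ext}:\{0,1\}^\ell\times\{0,1\}^d\to\{0,1\}^m,$$
*where $d=O(\log(\ell/\zeta))$ does not depend on $m$, with the following property. If $s$ is uniform on a set of at least $2^{2m}$ strings and $r$ is uniform and independent of $s$, then $\mathrm{Ext}(s,r)$ is within $\zeta$ of uniform.*

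### 2.2 The walk operation

The first result needs no self-reducibility.

**Theorem 2.** *Let $\eta>0$ be smaller than a suitable absolute constant. Let $\Gamma$ be a graph on $V\subseteq\{0,1\}^n$, given by neighbour queries and one vertex $x_0$. Assume that $n$, the degrees and $\tau(\Gamma)$ are at most $1/\eta$. There is a number $Q=\eta^{-O(1)}$ and, for each $k\le1/\eta$, a map $W_k:\{0,1\}^k\to V$ computable in time $\eta^{-O(1)}$, such that for uniform $s$:*

- *(a) $\mathbb P(W_k(s)\in E)\le\eta+|E|\,(2/|V|+Q2^{-k})$ for every $E\subseteq V$;*
- *(b) if $2^k\ge Q|V|$, then $W_k(s)$ is within $\eta$ of uniform.*

Put $\zeta=\eta^2/10$. Let $d$ be the seed length of the extractor with $\ell=\lceil1/\eta\rceil$ and error $\zeta$, and set
$$\Delta=2^d,\qquad \lambda=\sqrt{\zeta/\Delta}.$$
Let $G$ be the derandomized power of $\Gamma$ for this $\lambda$, with degree $D$ and transition matrix $A$. We use the extractor with $m=\log D$. This is allowed for small $\eta$, since $\log D=O(\log(1/\eta))$. Its first argument is padded with zeros.

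**Algorithm 1: The walk $W_k$**

```
Input: a string of k bits.   Output: a vertex.
if k < log D, return x0
T := floor((k − log D)/d)
cut the input into blocks r1, ..., rT of d bits and a block z
    of log D bits, ignoring any remaining bits
x := x0
for t = 1, ..., T:
    x := the neighbour of x in G numbered Ext(r1...r(t−1), rt)
return the neighbour of x in G numbered z
```

Each edge label is thus extracted from all the earlier bits. Recycling randomness with extractors goes back to [20, 21]. The distinction between light and heavy vertices below is borrowed from the analysis of lossless expanders [6].

Call a string $r_1\cdots r_t$ a *particle* of generation $t$, and place it at the vertex reached after $t$ steps. Each particle has $\Delta$ children. Put
$$L=2D^3\Delta,\qquad L_t=L+2\Delta^t/|V|.$$

**Lemma 3.** *For $t\le T$, one can retain a fraction at least $1-3t\zeta$ of generation $t$ so that no vertex holds more than $L_t$ retained particles.*

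*Proof.* The case $t=0$ is clear. Given the retained particles of generation $t$, call a vertex *heavy* if it holds at least $D^2$ of them, and *light* otherwise. We choose the next generation among their children.

A vertex has at most $D$ neighbours, so it receives at most $D\cdot D^2\Delta=L/2$ children from light vertices. We retain all of these.

Let $f(x)$ be the number of retained particles at $x$ if $x$ is heavy, and $0$ otherwise. Let $g(y)$ be the number of their children that arrive at $y$. Applying the extractor property at each heavy vertex gives
$$\|g-\Delta Af\|_1\le2\zeta\Delta^{t+1}.$$
Write $\Delta Af$ as a constant, which is at most $\Delta^{t+1}/|V|$, plus a vector $e$ of sum zero. Then
$$\|e\|_2^2\le\Delta^2\lambda^2\|f\|_2^2\le\Delta^2\lambda^2L_t\Delta^t=\zeta L_t\Delta^{t+1}.$$

The room left at each vertex is at least
$$L_{t+1}-L/2=\Delta^{t+1}/|V|+L_{t+1}/2.$$
After rounding down, it is still at least $\Delta^{t+1}/|V|+L_{t+1}/4$. Since $(e-a)_+\le e^2/(4a)$ for $a>0$, the number of children that do not fit is at most
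$$2\zeta\Delta^{t+1}+\|e\|_2^2/L_{t+1}\le3\zeta\Delta^{t+1}.$$
We discard these children, which completes the induction. ∎

*Proof of Theorem 2.* Put $Q=LD\Delta$. If $k<\log D$, then (a) is trivial and (b) is vacuous.

Otherwise $\Delta^T\ge2^k/(D\Delta)$. The retained particles of generation $T$ define a measure $\nu$ on $V$ of total mass at least $1-3T\zeta\ge1-0.3\eta$, with
$$\nu(x)\le L_T/\Delta^T\le2/|V|+Q2^{-k}.$$
The last step replaces $\nu$ by $A\nu$, which satisfies the same bound. This proves (a).

If $2^k\ge Q|V|$, then $\|\nu\|_2^2\le3/|V|$. Hence $A\nu$ is within $\sqrt3\,\lambda$ of a constant vector in $\ell^1$ norm. The distance from uniform is at most $0.3\eta+\sqrt3\,\lambda/2\le\eta$. ∎

To estimate a probability, we can enumerate the excess bits of the seed instead of drawing them.

**Proposition 4.** *Let the integer $K$ be at least $n$, the degrees of $\Gamma$, $\tau(\Gamma)$ and a suitable absolute constant. From $v\in\{0,1\}^b$, with $b\le n$, one can compute a list of vertices in deterministic time $K^{O(1)}$ with the following property. Let $f_v(E)$ be the frequency of $E\subseteq V$ in the list. For each $E$, all but a fraction $1/K$ of the strings $v$ satisfy*
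$$f_v(E)\le\frac1K+\frac{2|E|}{|V|}+\frac{|E|}{K2^b}\tag{1}$$
*and*
$$\left|f_v(E)-\frac{|E|}{|V|}\right|\le\frac1K\qquad\text{if }|V|\le K2^b.\tag{2}$$

*Proof.* Use Theorem 2 with $\eta=K^{-2}$ and $k=b+\lceil\log(KQ)\rceil$. Then $k\le K+O(\log K)\le1/\eta$.

Following [11], we average over neighbours in an expander. Take a derandomized power of the hypercube $\{0,1\}^k$ with norm at most $\eta^2$. List $W_k(s)$ for every neighbour $s$ of every $k$-bit extension of $v$, with multiplicities.

For uniform $v$, the frequency $f_v(E)$ has mean $\mathbb P(W_k\in E)$ and variance at most $\eta^4$. By Chebyshev's inequality, it is within $\eta$ of its mean except with probability $\eta^2$. Both claims now follow from Theorem 2, since $2\eta\le1/K$. ∎

### 2.3 The split operation

Fix a small $\delta>0$ and put $p=\lceil n/\delta\rceil^c$. Let $B$ be the least power of two with $B\ge8/\delta^2$, and let $K=\lceil4pB^2/\delta\rceil$. Call $w$ *small* if $N_w\le K$, and *large* otherwise. This can be decided by (M1).

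For large $w$, we construct a map that imitates the identity $N_w=N_{w0}+N_{w1}$. It sends an integer $i$, with $B^2\le i<2^n$, to a letter $a\in\{0,1\}$ and an integer $j$.

The *scale* of $i$ is the integer $b$ such that $B^22^b\le i<2B^22^b$. Write
$$i=(uB+m)2^b+v,\qquad 0\le m<B,\quad 0\le v<2^b.$$
Apply Proposition 4 to $\Gamma_w$, starting from the first element of $\Omega_w$, with the $b$ binary digits of $v$ as the seed. Let $c_0$ be the integer nearest to $Bf_v(\Omega_{w0})/f_v(\Omega_w)$, or $0$ if the denominator vanishes. Put $c_1=B-c_0$, and define
$$\mathrm{Split}_w(i)=\begin{cases}\bigl(0,\ (uc_0+m)2^b+v\bigr)&\text{if }m<c_0,\\[2pt] \bigl(1,\ (uc_1+m-c_0)2^b+v\bigr)&\text{if }m\ge c_0.\end{cases}$$

On the high digits, this is a step of Duda's asymmetric numeral system [8]. The low digits determine the parameters of the step and are left unchanged, as in a Feistel network [9].

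The map is injective on each scale. Indeed, from $b$ and $(a,j)$ we recover $v$, then $c_0$ and $c_1$, then $u$ and $m$. By trying every scale, we can compute all the preimages of $(a,j)$ in time $K^{O(1)}$. Let $\mathrm{Merge}_w(a,j)$ be the least preimage, if there is one. This is a partial injection.

**Proposition 5.** *Let $w$ be large and $p$-regular. Among the $N_w$ pairs $(a,j)$ with $0\le j<N_{wa}$, all but at most $12\delta N_w$ satisfy $\mathrm{Merge}_w(a,j)<N_w$.*

*Proof.* Put $q_a=N_{wa}/N_w$. Call an integer $i<N_w$ *good* if:

1. $\delta N_w\le i\le(1-\delta)N_w$;
2. the interval $(i,(1+\delta)i]$ contains no power of two;
3. its seed $v$ gives frequencies of $\Omega_w$ and $\Omega_{w0}$ within $1/K$ of their densities in $V_w$;
4. its letter $a$ satisfies $q_a\ge\delta$.

*Most integers are good.* Condition 1 excludes at most $3\delta N_w$ integers. It also ensures $i\ge B^2$, so $\mathrm{Split}_w(i)$ is defined. Condition 2 excludes at most $\delta2^t$ integers for each $2^t\le2N_w$, hence at most $4\delta N_w$ in total.

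Every scale allowed by condition 1 has $2^b>\delta N_w/(2B^2)$. Thus $K2^b\ge pN_w\ge|V_w|$, and (2) applies. The integers with these scales form disjoint intervals inside $[0,2N_w)$, and the pair $(m,v)$ is equidistributed on each interval. Condition 3 therefore excludes at most $4N_w/K\le\delta N_w$ further integers.

Under condition 3 we have $f_v(\Omega_w)\ge1/(2p)$, so
$$\left|\frac{c_a}B-q_a\right|\le\frac{4p}K+\frac1{2B}\le\frac1B.\tag{3}$$
A letter with $q_a<\delta$ is then selected by a fraction at most $2\delta$ of the values of $m$. Condition 4 thus excludes at most $4\delta N_w$ further integers. At least $(1-12\delta)N_w$ integers are good.

*Good integers have images in the required range.* Let $i$ be good and let $\mathrm{Split}_w(i)=(a,j)$. Both $j$ and $c_ai/B$ lie in the interval $[uc_a2^b,(u+1)c_a2^b)$, whose length is at most $B2^b\le i/B$. With (3), this gives $|j-q_ai|\le2i/B$. Since $q_a\ge\delta$,
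$$|j/q_a-i|\le\delta i/4.\tag{4}$$
Condition 1 now gives $j<q_aN_w=N_{wa}$.

*These images are distinct.* Suppose that two good integers $i<i'$ have the same image. Their scales differ, so $(i,i']$ contains a power of two. But (4) gives $i'\le(1+\delta)i$, which contradicts condition 2.

At least $(1-12\delta)N_w$ of the pairs therefore have a preimage below $N_w$. Their least preimages are also below $N_w$. ∎

### 2.4 Ranking and unranking

Both algorithms return FAIL if one of their operations is undefined. Positions are counted from $0$.

**Algorithm 2: Rank**

```
Input: an element x of Ω.   Output: an integer or FAIL.
w := the shortest small prefix of x
i := the lexicographic position of x in Ω_w
while w is not empty:
    remove the last letter a of w
    i := Merge_w(a, i)
return i
```

**Algorithm 3: Unrank**

```
Input: an integer i.   Output: an element of Ω or FAIL.
w := the empty word;  j := i
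while w is large:
    (a, j) := Split_w(j);  w := wa
x := the element of Ω_w in position j
if Rank(x) = i, return x; otherwise return FAIL
```

*Proof of Theorem 1(i).* Both algorithms are deterministic and run in time polynomial in $n/\delta$. Since Split undoes Merge, $\mathrm{Rank}(x)=i$ implies $\mathrm{Unrank}(i)=x$. The final test of Algorithm 3 gives the converse. For the same reason, when Algorithm 2 is at a prefix $w$, the current value of $i$ determines $x$ within $\Omega_w$.

Say that $x$ is *lost at $w$* if $w$ is the first prefix visited by Algorithm 2 at which $i$ is undefined or at least $N_w$. Then $w$ is large, and the arguments of $\mathrm{Merge}_w$ form a pair $(a,j)$ with $j<N_{wa}$. Distinct elements give distinct pairs. By Proposition 5, at most $12\delta N_w$ elements are lost at a $p$-regular prefix $w$.

The numbers $N_w$ sum to $N$ over the words of each length. By (M2), at most $(12n+1)\delta N$ elements are lost in total. It suffices to take $\delta\le\varepsilon/(13n)$. ∎

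## 3 Random sampling

### 3.1 The sampler

It remains to draw an index below $N$ without knowing $N$. We draw its digits starting from the least significant one. We stop when enough of the objects listed by Proposition 4 have ranks only slightly longer than the digits drawn so far. This test is unlikely to succeed too early, because a high-entropy source cannot concentrate on objects with short ranks.

We choose new parameters for this section. Fix a small $\delta>0$, and let Rank be given by Theorem 1(i) with error $\delta$. Let $\Gamma$ be the graph attached to the empty word, with vertex set $V$. Condition (M2), applied with the value $1/2$, shows that the empty word is $p$-regular for $p=(2n)^c$. Put
$$J=\lceil1/\delta\rceil,\qquad K=10npJ,\qquad E_b=\{x\in\Omega:\mathrm{Rank}(x)<J2^b\}.$$
The frequencies $f_v$ are those of Proposition 4 for $\Gamma$ and this $K$. For $0\le v<2^b$, define
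$$\mathcal L_b(v)=\{\mathrm{Unrank}(y2^b+v):0\le y<8pJ\}\setminus\{\mathrm{FAIL}\}.$$

**Algorithm 4: Entropy-optimal sampler**

```
Input: an instance and δ.   Output: an element of Ω.
if N ≤ J, list Ω and return a uniform element of the list
b := 0;  v := 0
while b < n and f_v(E_b) < 1/(2p):
    v := v + 2^b · (a fresh random bit);  b := b + 1
if L_b(v) is empty, return the first element of Ω
return a uniform element of L_b(v)
```

Uniform choices from a list of length $m$ are made by the Knuth–Yao method, which reads at most $\log m+2$ bits on average [18]. Every other operation takes time polynomial in $n/\delta$.

The case $N\le J$ is immediate, so assume $N>J$. Call $b$ *admissible* if
$$\frac N{8pJ}\le2^b<\frac{2N}J.$$
The number $r$ of admissible values is $O(\log n)$. The analysis rests on two lemmas.

**Lemma 6.** *With probability at least $1-\delta$, the loop stops at an admissible value.*

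*Proof.* Imagine all $n$ bits drawn in advance. Except with probability $(n+1)/K\le\delta$, the conclusions of Proposition 4 hold for $E_b$ at every stage $b$. Assume that they do.

Suppose that $8pJ2^b<N$. Since Rank is injective, $|E_b|\le J2^b$. Then (1) gives
$$f_v(E_b)\le\frac1K+\frac1{4p}+\frac JK<\frac1{2p},$$
so the loop continues.

Now let $b$ be the least integer with $J2^b\ge N$. It is admissible, and $|V|\le pN\le K2^b$. Moreover $|E_b|\ge(1-\delta)N$. Then (2) gives
$$f_v(E_b)\ge\frac{1-\delta}p-\frac1K\ge\frac1{2p},$$
so the loop stops at this stage at the latest. ∎

**Lemma 7.** *For every admissible $b$,*
$$\sum_{v<2^b}\left|2^{-b}-\frac{|\mathcal L_b(v)|}N\right|\le4\delta.$$

*Proof.* The number of integers in $[0,N)$ congruent to $v$ modulo $2^b$ is within $1$ of $N/2^b$. All of them are scanned when $\mathcal L_b(v)$ is formed, because $8pJ2^b\ge N$. The set of ranks differs from $[0,N)$ in at most $2\delta N$ integers. The sum is therefore at most $2^b/N+2\delta\le4\delta$. ∎

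*Proof of Theorem 1(ii) and (iii).* Let $\mathcal S$ be the set of pairs $(b,v)$, with $b$ admissible, at which the loop stops. Such a pair is reached with probability $2^{-b}$. By Lemmas 6 and 7,
$$\sum_{\mathcal S}2^{-b}\ge1-\delta,\qquad \sum_{\mathcal S}2^{-b}\left|1-\frac{2^b|\mathcal L_b(v)|}N\right|\le4r\delta.\tag{5}$$

*Distribution.* No stopping sequence of bits is a prefix of another. For $x\in\mathcal L_b(v)$, these bits are the low digits of $\mathrm{Rank}(x)$. The lists indexed by $\mathcal S$ are therefore disjoint. If $P$ is the output distribution, (5) gives
$$\sum_{x\in\Omega}\min\left(P(x),\frac1N\right)\ge\sum_{\mathcal S}\min\left(2^{-b},\frac{|\mathcal L_b(v)|}N\right)\ge1-(4r+1)\delta.$$
The total variation error is thus at most $(4r+1)\delta$.

*Random bits.* Put $\rho=2^b|\mathcal L_b(v)|/N$. Given a pair of $\mathcal S$ with a nonempty list, the mean number of bits is at most
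$$b+\log|\mathcal L_b(v)|+2=\log N+2+\log\rho\le\log N+2+2|\rho-1|.$$
If the list is empty, only $b\le\log N$ bits are read. A run that stops outside $\mathcal S$ reads at most $n+\log(8pJ)+2$ bits on average. By (5), the overall mean is at most
$$\log N+2+8r\delta+\delta\bigl(n+\log(8pJ)\bigr).$$

*Counting.* Omit the final draw and return $2^b|\mathcal L_b(v)|=\rho N$. On $\mathcal S$, this reads $b\le\log N$ bits. By (5) and Markov's inequality, the probability of stopping outside $\mathcal S$ or having $|\rho-1|>\varepsilon$ is at most $\delta+4r\delta/\varepsilon$.

All three error terms are at most $\varepsilon$ when $\delta$ is a small constant times $(\varepsilon/n)^2$. ∎

### 3.2 Applications

**Corollary 8.** *Theorem 1 applies to:*

1. *the bases of any matroid given by an independence oracle;*
2. *the matchings of any graph;*
3. *the linear extensions of any partial order;*
4. *the solutions of any 0–1 knapsack inequality;*
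5. *the perfect matchings of any family of graphs in which the ratio of near-perfect to perfect matchings is polynomially bounded.*

The last case includes graphs of even order whose minimum degree is at least half their order [15]. Exact counting is #P-hard in each case; see for instance [5, 24].

*Proof.* Encode a subset by its indicator vector, and a linear extension by one bit for each pair of elements.

In the first four cases, fixing a prefix gives either the empty set or another instance of the same kind: a minor, a subgraph, a stronger partial order or a smaller knapsack. Emptiness is easily decided, and we take $V_w=\Omega_w$. The following symmetric chains have polynomial degree and polynomial relaxation time on every instance:

- the basis exchange walk [1];
- the chain that adds, removes or exchanges an edge of a matching [15];
- the adjacent transposition chain on linear extensions [17];
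- the chain that flips one coordinate of a knapsack solution [19].

In the fifth case, emptiness is decided by a matching algorithm. Let $V_w$ consist of the perfect and near-perfect matchings with prefix $w$. Jerrum and Sinclair [15] give a symmetric chain on $V_w$, of polynomial degree, whose relaxation time is polynomial in $n$ and $|V_w|/N_w$.

For each length, the sets $V_w$ are disjoint. Hence at most $(n+1)|V|/R$ perfect matchings have a prefix with $|V_w|>RN_w$. Taking $R=(n+1)|V|/(\delta N)$ proves (M2). ∎

## 4 Lower bounds

The samplers of [3] are exactly uniform, whereas ours has an error $\varepsilon$ and a running time polynomial in $1/\varepsilon$. In the generality of Theorem 1, neither exactness nor a running time polynomial in $\log(1/\varepsilon)$ is possible. The seed of the counter is also optimal up to $O(\log n)$ bits.

**Theorem 9.** *Consider algorithms that access a matroid on $n$ elements through an independence oracle. Let $N$ be the number of bases.*

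- *(a) Suppose that a sampler has error at most $2^{-n}$ on every matroid and makes polynomially many queries on average. For every large $n$, there is a matroid on which it reads $\log N+\Omega(n/\log^2n)$ bits on average.*
- *(b) Suppose that a counter makes polynomially many queries and, on every matroid, returns $N$ within a factor $1\pm1/(6n)$ with probability at least $3/4$. For every large even $n$, there is a matroid with $\log N=n-O(\log n)$ on which the following holds: if the counter reads at most $b$ bits with probability at least $3/4$, then $b\ge\log N-O(\log n)$.*

*Proof.* As in [2], we exhibit matroids that the queries fail to distinguish.

Let $s\ge4$ be even and put $T=\binom s{s/2}$. Following Graham and Sloane [12], classify the $(s/2)$-subsets of $\mathbb Z/s\mathbb Z$ by their sum, and let $\mathcal C$ be a largest class. No two members of $\mathcal C$ differ by a single exchange, and $T/s\le|\mathcal C|\le T/2$.

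For every $\mathcal C'\subseteq\mathcal C$, the $(s/2)$-subsets outside $\mathcal C'$ are the bases of a sparse paving matroid $M(\mathcal C')$. The independence oracles of $M(\mathcal C)$ and $M(\mathcal C')$ differ only on $\mathcal C\setminus\mathcal C'$. If $|\mathcal C'|\le T/(2s)$, then
$$\frac{N(M(\mathcal C'))}{N(M(\mathcal C))}\ge\frac{1-1/(2s)}{1-1/s}\ge1+\frac1{2s}.\tag{6}$$

(a) Let the polynomial $q\ge1$ bound the mean number of queries. Choose an even $s=\Theta(\log n)$ such that $T/(2s)\ge(4n+2)q$. Let $M$ be the direct sum of $\lfloor n/s\rfloor$ copies of $M(\mathcal C)$, padded with loops. Let $\beta$ be the mean number of bits read on $M$. We may assume $\beta\le2n$.

With probability at least $1/(2n+1)$, a run reads fewer than $\beta+1$ bits. With probability at most $1/(4n+2)$, it makes more than $(4n+2)q$ queries. Some run therefore respects both bounds.

In each summand, keep in $\mathcal C'$ only those members of $\mathcal C$ that occur as the intersection of that summand with a query of this run. The same run occurs on the resulting direct sum $M'$. On $M'$, its output has probability at least $2^{-\beta-1}$ and at most $1/N(M')+2^{-n}\le2/N(M')$. By (6),
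$$\beta\ge\log N(M')-2\ge\log N(M)+\lfloor n/s\rfloor\log\left(1+\frac1{2s}\right)-2.$$
This proves (a).

(b) Take $s=n$ and $M=M(\mathcal C)$, and let $q$ bound the number of queries. At most $2^b$ runs read at most $b$ bits. Let $\mathcal C'$ consist of the members of $\mathcal C$ that these runs query.

Suppose that $2^bq\le T/(2n)$. By (6), no answer is correct for both $M$ and $M(\mathcal C')$. With probability at least $1/2$, a run on $M$ is correct and reads at most $b$ bits. Every such run also occurs on $M(\mathcal C')$, where it is incorrect. This contradicts the success probability $3/4$. Hence $2^b>T/(2nq)$, which proves (b). ∎

## 5 Conclusion

Sampling within two bits of the entropy does not require an exact enumeration. Self-reducibility and rapid mixing are enough, provided that an inverse polynomial error is allowed. They also yield a deterministic, almost bijective numbering of the objects.

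The polynomials in our running times have large degree, so the algorithms are far from the linear time achieved for trees. Reducing this overhead is a natural next problem. Another is to treat perfect matchings in arbitrary graphs. The known chains use weights found by a randomized computation, and they visit sets of near-perfect matchings that can be exponentially larger than $\Omega$, so our theorem does not apply to them.

## References

1. N. Anari, K. Liu, S. Oveis Gharan and C. Vinzant. Log-concave polynomials II: high-dimensional walks and an FPRAS for counting bases of a matroid. *STOC*, 2019.
2. Y. Azar, A. Broder and A. Frieze. On the problem of approximating the number of bases of a matroid. *Inform. Process. Lett.* 50, 1994.
3. A. Bacher, O. Bodini and A. Jacquot. Efficient random sampling of binary and unary-binary trees via holonomic equations. arXiv preprint, 2014.
4. O. Bodini and F. Durand. Entropic sampling of exact-size context-free trees in linear time. arXiv:2612.02661, 2026.
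5. G. Brightwell and P. Winkler. Counting linear extensions. *Order* 8, 1991.
6. M. Capalbo, O. Reingold, S. Vadhan and A. Wigderson. Randomness conductors and constant-degree lossless expanders. *STOC*, 2002.
7. B. Dubrov and Y. Ishai. On the randomness complexity of efficient sampling. *STOC*, 2006.
8. J. Duda. Asymmetric numeral systems: entropy coding combining speed of Huffman coding with compression rate of arithmetic coding. arXiv:1311.2540, 2013.
9. H. Feistel. Cryptography and computer privacy. *Scientific American* 228, 1973.
10. P. Flajolet, P. Zimmermann and B. Van Cutsem. A calculus for the random generation of labelled combinatorial structures. *Theoret. Comput. Sci.* 132, 1994.
11. O. Goldreich and A. Wigderson. Tiny families of functions with random properties: a quality-size trade-off for hashing. *Random Structures Algorithms* 11, 1997.
12. R. Graham and N. Sloane. Lower bounds for constant weight codes. *IEEE Trans. Inform. Theory* 26, 1980.
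13. V. Guruswami, C. Umans and S. Vadhan. Unbalanced expanders and randomness extractors from Parvaresh–Vardy codes. *J. ACM* 56, 2009.
14. F. G. Jeronimo, T. Mittal, S. Roy and A. Wigderson. Almost Ramanujan expanders from arbitrary expanders via operator amplification. *FOCS*, 2022.
15. M. Jerrum and A. Sinclair. Approximating the permanent. *SIAM J. Comput.* 18, 1989.
16. M. Jerrum, L. Valiant and V. Vazirani. Random generation of combinatorial structures from a uniform distribution. *Theoret. Comput. Sci.* 43, 1986.
17. A. Karzanov and L. Khachiyan. On the conductance of order Markov chains. *Order* 8, 1991.
18. D. Knuth and A. Yao. The complexity of nonuniform random number generation. In *Algorithms and Complexity: New Directions and Recent Results*, Academic Press, 1976.
19. B. Morris and A. Sinclair. Random walks on truncated cubes and sampling 0-1 knapsack solutions. *SIAM J. Comput.* 34, 2004.
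20. N. Nisan and D. Zuckerman. Randomness is linear in space. *J. Comput. System Sci.* 52, 1996.
21. R. Raz and O. Reingold. On recycling the randomness of states in space bounded computation. *STOC*, 1999.
22. E. Rozenman and S. Vadhan. Derandomized squaring of graphs. *RANDOM*, 2005.
23. L. Trevisan, S. Vadhan and D. Zuckerman. Compression of samplable sources. *Comput. Complexity* 14, 2005.
24. L. Valiant. The complexity of enumeration and reliability problems. *SIAM J. Comput.* 8, 1979.
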